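\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tail}{tail}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\One}{\mathbf{1}}

\title{Bounded independence fools critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2001 Smirnov proved Cardy's formula for critical site percolation on the
triangular lattice. We show that the formula still holds when the sites of a
domain of diameter $n$ are only $k$-wise independent, for $k=n^{3/4+o(1)}$. This
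is fewer sites than any crossing contains. The best bound previously available
was $n^{7/4+o(1)}$. We also show that $k\ge n^{3/8-o(1)}$ is necessary.

Benjamini, Gurel-Gurevich, and Peled asked how much independence is needed to
fool the iterated majority of height $h$. We show that the answer lies between
$\Omega((3/2)^{h/2})$ and $O((3/2)^h)$. Our upper bounds are optimal among those
certified by sums of squares, up to a logarithm in the case of percolation.
Without that restriction, a factor of two in the exponent remains open.
\end{abstract}

\section{Introduction}

The theory of critical planar percolation uses the independence of the sites at
every scale. One of its best-known results is the following~\cite{Smi01}. A
\emph{quad} is a lattice polygon whose boundary is split into four arcs, and it
is \emph{crossed} if an open path joins the first arc to the third.

\bigskip
\noindent{\bf Smirnov's theorem.} {\it Open each site of the triangular lattice
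independently with probability $1/2$. For every quad $Q$, the probability that
the dilate $nQ$ is crossed converges to the conformal invariant given by Cardy's
formula.}
\bigskip

How much of this independence is needed? Benjamini, Gurel-Gurevich, and
Peled~\cite{BGP12} studied two versions of this question for functions with a
sharp threshold. Their $K_1$ is the amount of independence that forces the
threshold to exist, and their $K_2$ is the amount that forces the right behavior
\emph{at} the threshold. For crossings of the $n\times n$ grid they showed that
any $k=\omega(\log n)$ suffices for $K_1$, and they gave no bound on $K_2$. They
also listed $K_2$ for iterated majority among their main open questions.

\bigskip
\noindent{\bf The critical fooling problem.} {\it For which $k$ does every
$k$-wise independent distribution give a critical crossing, or an iterated
majority, the same probability as fully independent bits, up to $o(1)$?}
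\bigskip

We show that it is enough for $k$ to be slightly larger than the expected number
of pivotal sites. Let $\alpha(n)$ be the probability of four alternating arms to
distance $n$, and put $I_n=n^2\alpha(n)=n^{3/4+o(1)}$.

\begin{theorem}\label{thm:upper}
For all quads $Q_1,\dots,Q_q$ there is a constant $C$ with the following
property. Let $n\ge2$, $0<\eps\le1/2$, and $k\ge CI_n\log(n/\eps)$. Under every
$k$-wise independent distribution, the joint law of the crossing events of
$nQ_1,\dots,nQ_q$ is within total variation distance $\eps$ of its law under
independent percolation.
\end{theorem}

In particular, Cardy's formula holds under $n^{0.76}$-wise independence. An open
crossing has $\Omega(n)$ sites, and so does a closed path that rules one out.
Thus none of the marginals that Theorem~\ref{thm:upper} assumes to be correct is
large enough to determine whether there is a crossing.

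In contrast with $K_1$, a polynomial amount of independence is necessary.

\begin{theorem}\label{thm:lower}
Let $Q$ be a quad and let $k=o(\sqrt{I_n})$, where $\sqrt{I_n}=n^{3/8+o(1)}$.
There are $k$-wise independent distributions under which $nQ$ is crossed with
probability $1-o(1)$, and others under which it is crossed with probability
$o(1)$.
\end{theorem}

Let $\Maj^h$ be the function on $3^h$ bits computed by a complete ternary tree of
majority gates. Its expected number of pivotal bits is $(3/2)^h$. Here we get the
same two bounds without the logarithm.

\begin{theorem}\label{thm:maj}
For $0<\eps\le1/2$, every $O((3/2)^h\log(1/\eps))$-wise independent distribution
$\eps$-fools $\Maj^h$. If $k=o((3/2)^{h/2})$, then there are $k$-wise independent
distributions under which $\Maj^h=1$ with probability $1-o(1)$, and others under
which $\Maj^h=0$ with probability $1-o(1)$.
\end{theorem}

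These theorems show that $K_2$ is polynomial in both cases, and they determine
its exponent within a factor of two. They do not determine it exactly. We do get
matching bounds for a natural class of proofs. By duality, every upper bound on
the probability of $f=1$ under bounded independence is witnessed by a low-degree
polynomial $u\ge f$. Let $\mathrm{sos}_\eps(f)$ be the least $k$ for which some
$u\ge f$ with $\E u\le\E f+\eps$ is a sum of squares of polynomials of degree at
most $k/2$.

\begin{theorem}\label{thm:sos}
Let $f_n$ be the crossing event of $nQ$. For every small enough constant
$\eps>0$,
\[
\mathrm{sos}_\eps(\Maj^h)=\Theta((3/2)^h)
\qquad\text{and}\qquad
\Omega(I_n)\le\mathrm{sos}_\eps(f_n)\le O(I_n\log n).
\]
\end{theorem}

\subsection{Other related work}

The best earlier upper bounds that we know of come from query complexity. A
decision tree of expected depth $L$ is $\eps$-fooled by $O(L/\eps)$-wise
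independence. The interface exploration decides the crossing of a rhombus with
$n^{7/4+o(1)}$ queries on average~\cite{SW01,SS10}, which gives that bound on
$K_2$. For $\Maj^h$, the quantum algorithm of Reichardt and
\v{S}palek~\cite{RS12} gives a pointwise approximating polynomial of degree
$O(2^h)$, and hence the bound $O(2^h)$ for constant error.

Garban, Pete, and Schramm~\cite{GPS10} proved that the Fourier spectrum of a
crossing lives at degree about $I_n$. This alone does not imply fooling. A
majority of majorities has almost all of its Fourier weight at bounded degree,
yet it needs polynomially large independence~\cite{BGP12}. For constant-depth
circuits, the step from Fourier concentration to fooling was made by
Bazzi~\cite{Baz09}, Razborov~\cite{Raz09}, and Braverman~\cite{Bra10}. Their
theorems give nothing here. For example, the bound for DNFs is larger than the
width, and a crossing has width $\Omega(n)$.

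\subsection{Our techniques}

Let $G$ be the indicator that there is \emph{no} crossing, and let $\Pi G$ be its
truncation to low degree. The polynomial $\Pi G$ has the right mean under every
$k$-wise independent distribution. The difficulty is that such a distribution
might be supported on the rare inputs where $\Pi G$ is far from $G$. We rule this
out by bounding $|G-\Pi G|$, at every input, by a sum of absolute values of
low-degree polynomials of tiny norm. The paragraphs below follow
Sections~\ref{sec:paths} to~\ref{sec:stable}.

\paragraph{Following an open path.} For each site $u$, let $b_u$ be $G$ times the
indicator that $u$ is connected to the first arc. Then $b_u=G$ at open sites of
the first arc, $b_u=0$ on the third arc, and $b_u=b_v$ whenever $u$ and $v$ are
open neighbors. These relations are \emph{linear} in $G$ and the $b_u$, with
coefficients of degree at most two. After truncation, each of them fails only by
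a low-degree polynomial whose norm is controlled by Fourier tails. On an input
with a crossing, we add up the failures along the crossing and find that $\Pi G$
is close to $0$. There are exponentially many paths but only $O(n^2)$ relations.
The relations are those of the span program for connectivity~\cite{KW93}, and
truncating the terms of an exact identity is the idea behind Razborov's proof of
Bazzi's theorem~\cite{Raz09}.

\paragraph{The tail bound.} We then need inverse-polynomial Fourier tails for all
the $b_u$. Lecomte and Tan~\cite{LT21} bound a Fourier coefficient by the
probability that the restriction to its variables has full decision tree depth.
We use a squared form of their bound. If a restriction depends on all of its free
sites, then there are arms across many disjoint annuli, as in the annulus
structures of~\cite{GPS10}. We sum the resulting probabilities over forests.
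Related multiscale counts appear in the moment bounds of Morrow and
Zhang~\cite{MZ05} and Kiss~\cite{Kis14}.

\paragraph{The lower bounds.} Markov's inequality for polynomials implies that a
polynomial of degree $k$ barely moves in $L_1$ under noise of rate $o(1/k^2)$;
see~\cite{FHKL16,EI20} for inequalities of this type. We show that this survives
capping the polynomial at $1$, and we compare with the known noise sensitivity of
our functions.

\section{Preliminaries}

\subsection{Fourier analysis and bounded independence}

We work with real functions on $\{0,1\}^V$, where $V$ is finite; see~\cite{OD14}
for background. Unless a distribution is named, expectations and probabilities
are uniform, and $\|f\|=(\E f^2)^{1/2}$. Write $f=\sum_S\widehat f(S)\chi_S$,
where $\chi_S(x)=\prod_{v\in S}(-1)^{x_v}$, and set
\[
\Pi_Df=\sum_{|S|\le D}\widehat f(S)\chi_S,\qquad
\tail_D(f)=\|f-\Pi_Df\|,\qquad
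T_\rho f=\sum_S\rho^{|S|}\widehat f(S)\chi_S .
\]
For $\rho\in[-1,1]$, $T_\rho f(x)$ is the average of $f$ over a $\rho$-correlated
copy of $x$.

A distribution $\mu$ is \emph{$k$-wise independent} if any $k$ coordinates are
uniform. Equivalently, $\E_\mu p=\E p$ for all $p$ of degree at most $k$. It
\emph{$\eps$-fools} $f$ if $|\E_\mu f-\E f|\le\eps$.

\begin{fact}[\cite{Baz09,BGP12}]\label{fact:duality}
The maximum of $\E_\mu f$ over $k$-wise independent $\mu$ equals the minimum of
$\E u$ over polynomials $u\ge f$ of degree at most $k$.
\end{fact}

\subsection{Critical percolation}

A site $v$ of the triangular lattice is \emph{open} if $x_v=1$ and \emph{closed}
otherwise; these are its two \emph{colors}. We write $d$ for the graph distance
and $B(z,r)$ for the closed ball. The \emph{annulus} $A(z;r,R)$ is
$B(z,R)\setminus B(z,r)$. An \emph{arm} is a monochromatic path across it.

Formally, a quad is a closed polygon bounded by a simple cycle of the lattice,
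with four marked sites on that cycle. They split the cycle into arcs $A,A',B,B'$,
in this order, and consecutive arcs share an endpoint. Paths in a quad use only
sites and edges contained in the polygon.

\begin{fact}[Planar duality; see \cite{BR06}]\label{fact:hex}
In every configuration, a quad contains either an open path from $A$ to $B$ or a
closed path from $A'$ to $B'$, but not both.
\end{fact}

Let $\alpha(r,R)$ be the probability that $A(0;r,R)$ has four arms of alternating
colors. This event occurs whenever two arms of the same color are not joined by a
path of that color in the annulus. Put $\alpha(R)=\alpha(0,R)$, which is positive
and nonincreasing for $R\ge1$.

\begin{fact}[\cite{Kes87,SW01}; see also \cite{Nol08,GPS10}]\label{fact:arms}
There are constants $C,c,\eta>0$ such that for all $1\le r\le R$:
\begin{enumerate}[(i)]
\item $\alpha(r,R)\le C\alpha(R)/\alpha(r)$;
\item $\alpha(R)/\alpha(r)\ge c\,(r/R)^{2-\eta}$;
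\item if $H$ is a lattice half-plane with $z$ on its boundary, then
$A(z;r,R)\cap H$ has both an open and a closed arm with probability at most
$Cr/R$.
\end{enumerate}
Moreover, $\alpha(R)=R^{-5/4+o(1)}$.
\end{fact}

By (ii), $I_m\le C(m/R)^\eta I_R$ for $1\le m\le R$. Hence $I_R\ge c$, and the sum
of $I_m$ over the powers of two $m\le R$ is $O(I_R)$.

\begin{fact}\label{fact:gps}
Let $f_n$ be the crossing event of $nQ$. Then $\E f_n$ is bounded away from $0$
and $1$ {\rm(Russo--Seymour--Welsh; see \cite{BR06})}. If $t_n\in[0,1]$ and
$t_nI_n\to\infty$, then $\|T_{1-t_n}f_n-\E f_n\|\to0$ {\rm(\cite{GPS10},
Corollary~1.2 and its extension there to general quads)}.
\end{fact}

\subsection{Conventions}

The letters $C$ and $c$ denote positive constants that may change from line to
line. They may depend on the fixed quads, but on nothing else. We identify events
with their indicators.

\section{Certified approximations and open paths}\label{sec:paths}

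The following kind of approximation remains valid under bounded independence.

\begin{definition}
A \emph{$(k,\eps)$-certificate} for $f$ is a finite list of polynomials
$p,e_1,e_2,\dots$ of degree at most $k$ such that
\[
|f(x)-p(x)|\le\sum_i|e_i(x)|\quad\text{for every }x,
\qquad\text{and}\qquad\sum_i\|e_i\|\le\eps .
\]
\end{definition}

Note that then $\|f-p\|\le\eps$.

\begin{lemma}\label{lem:cert}
Suppose that $f$ has a $(k,\eps)$-certificate. Then every $2k$-wise independent
distribution $2\eps$-fools $f$. If $f$ is $\{0,1\}$-valued and $\eps\le1$, then
also $\mathrm{sos}_{9\eps}(f)\le2k$.
\end{lemma}

\begin{proof}
Let $\mu$ be $2k$-wise independent. Then
$\E_\mu|e_i|\le(\E_\mu e_i^2)^{1/2}=\|e_i\|$, so $\E_\mu|f-p|\le\eps$. Also
$\E|f-p|\le\eps$ and $\E_\mu p=\E p$. This proves the first statement.

For the second, discard any $e_i$ that is zero. By Cauchy--Schwarz,
\[
f=f^2\le\Big(|p|+\sum_i|e_i|\Big)^2
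\le(1+\eps)\Big(p^2+\sum_i\frac{e_i^2}{\|e_i\|}\Big).
\]
The right side has mean at most $(1+\eps)((\|f\|+\eps)^2+\eps)\le\E f+9\eps$.
\end{proof}

The next lemma holds in any graph. We write $A\leftrightarrow u$ for the event
that a path of open sites, endpoints included, joins the set $A$ to $u$.

\begin{lemma}\label{lem:path}
Let $\Lambda$ be a graph with $m$ edges whose vertices lie in $V$, and let $A,B$
be sets of its vertices. Let $G$ be a function that vanishes on every input with
an open path from $A$ to $B$. Put $b_u=G\cdot\One[A\leftrightarrow u]$, and
suppose that $\tail_D(G)\le\tau$ and $\tail_D(b_u)\le\tau$ for all $u$. Then there
are polynomials $e_i$ of degree at most $D+2$ with
$\sum_i\|e_i\|\le2\tau(|A|+m)$ such that
\[
|\Pi_DG(x)|\le\sum_i|e_i(x)|
\]
for every input $x$ with an open path from $A$ to $B$.
\end{lemma}

\begin{proof}
The following identities hold on the whole cube:
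\[
x_u(G-b_u)=0\quad(u\in A),\qquad
x_ux_v(b_u-b_v)=0\quad(uv\text{ an edge}),\qquad
b_u=0\quad(u\in B).
\]
For $u\in A$ and for each edge $uv$, define
\[
e_u=x_u\,\Pi_D(G-b_u),\qquad e_{uv}=x_ux_v\,\Pi_D(b_u-b_v).
\]
These have degree at most $D+2$. By the second identity,
\[
e_{uv}=x_ux_v\big((\Pi_Db_u-b_u)-(\Pi_Db_v-b_v)\big),
\]
so $\|e_{uv}\|\le2\tau$. In the same way, the first identity gives
$\|e_u\|\le2\tau$.

Now let $u_0,\dots,u_\ell$ be a path from $A$ to $B$ that is open in $x$. Since
$b_{u_\ell}$ is the zero function, so is $\Pi_Db_{u_\ell}$. We may take the path
to be simple, and then
\[
|\Pi_DG(x)|
=\Big|\Pi_D(G-b_{u_0})(x)+\sum_{i<\ell}\Pi_D(b_{u_i}-b_{u_{i+1}})(x)\Big|
\le|e_{u_0}(x)|+\sum_{i<\ell}|e_{u_iu_{i+1}}(x)|.\qedhere
\]
\end{proof}

Replacing each $x_u$ by $1-x_u$ gives the same statement for closed paths.

\section{How many sites can be pivotal together?}\label{sec:tail}

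To apply Lemma~\ref{lem:path} we need Fourier tails for functions that involve
one connection to a single site.

Fix quads $Q_1,\dots,Q_q$, and let $V$ be the set of sites in their dilates. For
$1\le a\le q$, let $g_a$ be the crossing event of $\Lambda_a=nQ_a$. Let
$\Lambda_0$ be one of these quads, and let $v$ be one of its sites. Let $g_0$ be
the event that a path of a given color in $\Lambda_0$ joins a given arc to $v$.
Each $g_a$ thus asks for a monochromatic path from a \emph{source} to a
\emph{target}. In this section $G$ is any $\{0,1\}$-valued function of
$g_0,\dots,g_q$, and we prove the following.

\begin{lemma}\label{lem:tail}
For every $D\ge0$, $\tail_D(G)\le2\exp(-cD/I_n)$. The constant $c$ depends only
on $Q_1,\dots,Q_q$.
\end{lemma}

Call a set $T\subseteq V$ \emph{live} at $x$ if, after the sites outside $T$ are
fixed according to $x$, the function $G$ depends on every site of $T$. The first
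step is a squared form of the restriction bound in~\cite{LT21}.

\begin{lemma}\label{lem:live}
$\sum_{S\supseteq T}\widehat G(S)^2\le\Pr[T\text{ is live}]$.
\end{lemma}

\begin{proof}
The coefficient of $\chi_T$ in the restricted function is
$\sum_{S\supseteq T}\widehat G(S)\chi_{S\setminus T}(x)$. By Parseval, its mean
square is the left side. This coefficient is at most $1$ in absolute value, and
it vanishes unless $T$ is live.
\end{proof}

\subsection{One site}

The \emph{corners} of a quad are the vertices of the polygon and the four marked
sites. Its \emph{sides} are the boundary segments between consecutive corners.
Let $\Sigma$ consist of $v$ and the corners of all the $\Lambda_a$, so that
$|\Sigma|\le C$.

There is a constant $0<c_0\le1/4$ such that, for $z\in\Lambda_a\setminus\Sigma$,
the ball $B(z,c_0d(z,\Sigma))$ meets at most one side of $\Lambda_a$. Indeed, two
sides with no common corner are at distance $\Omega(n)$, while $d(z,\Sigma)=O(n)$.
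Two sides with a common corner meet at an angle of at least $60^\circ$, so a point
within distance $R$ of both is within $O(R)$ of that corner.

For $z\in\Lambda_a$, let $\delta=\delta_a(z)$ be one plus the distance from $z$ to
the boundary of $\Lambda_a$. For $R\ge1$, define the weight
\[
w_{a,z}(R)=\alpha(\min(R,\delta))\cdot\frac{\delta}{\max(R,\delta)} .
\]
It is nonincreasing in $R$, and by Fact~\ref{fact:arms}(ii),
\begin{equation}\label{eq:doubling}
w_{a,z}(1)=\alpha(1),\qquad w_{a,z}(2R)\ge c\,w_{a,z}(R).
\end{equation}

\begin{lemma}\label{lem:annulus}
Let $z\in\Lambda_a$ and $1\le r<R\le c_0d(z,\Sigma)$. There is an event,
determined by the sites of $A(z;r,R)$ and of probability at most
$Cw_{a,z}(R)/w_{a,z}(r)$, that occurs whenever $z$ is pivotal for $g_a$.
\end{lemma}

\begin{proof}
By symmetry, assume that $g_a$ asks for an open path. Suppose that $z$ is pivotal.
With $z$ open there is a simple open path from source to target through $z$, and
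no such path avoids $z$. The site $z$ splits this path into two halves. We find
arms in two disjoint regions.

\emph{Away from the boundary.} Put $R_1=\min(R,\delta/2)$, and suppose that
$r<R_1$. The ball $B(z,R_1)$ contains neither a boundary site nor $v$, so both
halves cross $A(z;r,R_1)$. They are not joined by an open path in this annulus,
since that would give a path avoiding $z$. So there are four alternating arms. By
Fact~\ref{fact:arms}(i) and (ii), this has probability at most
\begin{equation}\label{eq:bulk}
C\,\frac{\alpha(\min(R,\delta))}{\alpha(\min(r,\delta))}.
\end{equation}
If $r\ge R_1$ we impose no condition. In that case $r\ge\delta/2$, so
\eqref{eq:bulk} is at least $1$ when $C$ is large.

\emph{Along the boundary.} Put $r_2=4\max(r,\delta)$, and suppose that $r_2<R/2$.
Let $z'$ be a boundary site closest to $z$. Then
\[
A(z';r_2,R/2)\subseteq A(z;\max(r,\delta),R).
\]
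In $B(z',R/2)$ the quad coincides with a half-plane $H$, whose boundary line $L$
runs along a single side. The ball contains no point of $\Sigma$, so it meets at
most one of the source and the target. If it meets one, then that one contains
all of $L$ inside the ball. Hence at least one half of the path leaves the ball,
and gives an open arm in $A(z';r_2,R/2)\cap H$.

There is also a closed arm in this half-annulus. Otherwise, by planar duality, it
contains an open path $\gamma$ with both ends on $L$ that separates $z$ from the
outside of the ball. Each half of our path either hits $\gamma$ or ends on $L$
inside the ball. In the latter case the ends of $\gamma$ belong to the same set,
source or target, as the end of that half. So both the source and the target are
joined to $\gamma$ without using $z$, a contradiction. By
Fact~\ref{fact:arms}(iii), the two arms occur with probability at most
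\begin{equation}\label{eq:boundary}
C\,\frac{\max(r,\delta)}{\max(R,\delta)}.
\end{equation}
If $r_2\ge R/2$ we impose no condition, and \eqref{eq:boundary} is at least $1$
when $C\ge8$.

The two regions are disjoint subsets of $A(z;r,R)$, so the two conditions are
independent. The product of \eqref{eq:bulk} and \eqref{eq:boundary} is
$Cw_{a,z}(R)/w_{a,z}(r)$.
\end{proof}

For $z\in V$ and $\ell\ge0$, put
$W(z,\ell)=\sum_{a:\,z\in\Lambda_a}w_{a,z}(\ell+1)$.

\begin{lemma}\label{lem:sum}
For every $y\in V$, $\sum_{z\in V}W(z,d(z,y))\le CI_n$.
\end{lemma}

\begin{proof}
Fix $a$ and a power of two $R\le Cn$. Consider the sites $z\in\Lambda_a$ with
$R\le d(z,y)+1<2R$. Those with $\delta_a(z)\ge R$ number at most $CR^2$ and have
weight at most $\alpha(R)$, so they contribute at most $CI_R$.

For a power of two $m<R$, those with $m\le\delta_a(z)<2m$ number at most $CRm$,
because there are boundedly many sides. Each has weight at most $2\alpha(m)m/R$,
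so they contribute at most $CI_m$. Summing over $m$ gives $CI_R$ in total, and
summing over $R$ and $a$ gives $CI_n$.
\end{proof}

\subsection{Many sites}

Let $T$ be a set of $j\ge1$ sites. We list it greedily as $z_1,\dots,z_j$, where
$z_i$ is a remaining site farthest from $\Sigma\cup\{z_1,\dots,z_{i-1}\}$. Let
$d_i$ be that distance. Then $d_1\ge\dots\ge d_j$, and:
\begin{enumerate}[(G1)]
\item $d(z_i,\Sigma)\ge d_i$, and $d(z_i,z_l)\ge\min(d_i,d_l)$ for $i\ne l$;
\item for every $t>0$, each site of $T$ is at distance less than $t$ from
$\Sigma\cup\{z_l:d_l\ge t\}$.
\end{enumerate}

A \emph{scale} of $z_i$ is a power of two $s\ge1$ with $2s\le c_0d_i$. In
particular $d_i\ge8s$. We call the pair $(i,s)$ \emph{clean} if $A(z_i;s/2,4s)$
contains no site of $T$, and \emph{dirty} otherwise.

\begin{claim}\label{claim:disjoint}
The annuli $A(z_i;s,2s)$ of the clean pairs avoid $T$ and are pairwise disjoint.
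\end{claim}

\begin{proof}
They avoid $T$ by definition, and those with the same center are disjoint. Let
$(i,s)$ and $(l,s')$ be clean, with $i\ne l$ and $s'\le s$. Since $(i,s)$ is
clean, $d(z_i,z_l)$ is either more than $4s$ or at most $s/2$. In the first case
$B(z_i,2s)$ and $B(z_l,2s')$ are disjoint. In the second case (G1) gives
$8s'\le d(z_i,z_l)\le s/2$, so $B(z_l,2s')\subseteq B(z_i,s)$.
\end{proof}

\begin{claim}\label{claim:dirty}
There are at most $Cj$ dirty pairs.
\end{claim}

\begin{proof}
Let $(i,s)$ be dirty, and take $y\in T$ with $s/2<d(z_i,y)\le4s$. By (G2) there is
$y'\in\Sigma\cup\{z_l:d_l\ge s/4\}$ with $d(y,y')<s/4$. Then $0<d(z_i,y')<5s$.
Since $d_i\ge8s$, the site $y'$ is not in $\Sigma\cup\{z_1,\dots,z_i\}$. So
$y'=z_l$ for some $l>i$, and $s/4\le d_l<5s$. Charge $(i,s)$ to $l$.

A given $l$ is charged for at most five values of $s$. For each of them, the
sites $z_i$ that charge it lie in $B(z_l,5s)$, and by (G1) they are at mutual
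distance at least $8s$. So there are boundedly many of them.
\end{proof}

\begin{lemma}\label{lem:many}
$\Pr[T\text{ is live}]\le C^j\prod_{i=1}^jW(z_i,d_i)$.
\end{lemma}

\begin{proof}
If $T$ is live, then for each $i$ there is an index $a_i$ such that $z_i$ is
pivotal for $g_{a_i}$ under \emph{some} assignment to $T$. In particular
$z_i\in\Lambda_{a_i}$. We take a union bound over $(a_1,\dots,a_j)$. Fix these
indices and write $w_i=w_{a_i,z_i}$.

Group the clean scales of each $z_i$ into maximal runs $s,2s,\dots,s'$, and
associate the annulus $A(z_i;s,2s')$ with such a run. By
Claim~\ref{claim:disjoint} these annuli avoid $T$. So the event of
Lemma~\ref{lem:annulus} occurs in each of them, whichever assignment to $T$ made
$z_i$ pivotal. The annuli are also disjoint, so these events are independent.
There are at most $Cj$ runs by Claim~\ref{claim:dirty}. Hence all the events occur
with probability at most
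\[
C^j\prod_{(i,s)\text{ clean}}\frac{w_i(2s)}{w_i(s)} .
\]
By \eqref{eq:doubling} and Claim~\ref{claim:dirty}, including the dirty pairs in
the product costs another factor of $C^j$. The product over all scales of $z_i$
then telescopes, and by \eqref{eq:doubling} it is at most $Cw_i(d_i+1)$. This
remains true if $z_i$ has no scales, since then $d_i<2/c_0$. Summing over
$(a_1,\dots,a_j)$ gives the lemma.
\end{proof}

\begin{corollary}\label{cor:moments}
For $j\ge1$, $\sum_S\binom{|S|}{j}\widehat G(S)^2\le(CI_n)^j$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:live} and~\ref{lem:many}, it is enough to bound
$\sum_{|T|=j}\prod_iW(z_i,d_i)$. Give $z_i$ a \emph{parent} at distance $d_i$ in
$\Sigma\cup\{z_1,\dots,z_{i-1}\}$. This turns $T$ into a forest hanging from
$\Sigma$, and its vertices can be labeled by $1,\dots,j$ in $j!$ ways.

There are at most $(j+|\Sigma|)^j$ forests on these labels that hang from
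$\Sigma$. Fix one, and sum the product of the weights over all positions of its
vertices, starting from the leaves. By Lemma~\ref{lem:sum}, each vertex
contributes a factor of at most $CI_n$. Therefore
\[
\sum_{|T|=j}\prod_iW(z_i,d_i)\le\frac{(j+|\Sigma|)^j}{j!}(CI_n)^j
\le e^{j+|\Sigma|}(CI_n)^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\theta=1/(2CI_n)$, where $C$ is the constant of
Corollary~\ref{cor:moments}, taken large enough that $\theta\le1$. Then
\[
\sum_S(1+\theta)^{|S|}\widehat G(S)^2
=\sum_{j\ge0}\theta^j\sum_S\binom{|S|}{j}\widehat G(S)^2\le2 .
\]
So $\tail_D(G)^2\le2(1+\theta)^{-D}\le2e^{-\theta D/2}$.
\end{proof}

\section{Majorants of noise-sensitive functions}\label{sec:stable}

All of our lower bounds come from the following lemma.

\begin{lemma}\label{lem:stable}
Let $f$ be $\{0,1\}$-valued with mean $\beta>0$. Let $t\in[0,1]$ and
$\nu=\|T_{1-t}f-\beta\|$. Suppose that $u\ge f$.
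\begin{enumerate}[(i)]
\item If $u$ has degree at most $k$, then $\E u\ge1-(tk^2+\nu)/\beta$.
\item If $u$ is a sum of squares of polynomials of degree at most $k/2$, then
$\sqrt{\E u}\ge1-(\sqrt{tk}+\nu)/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\E u\le1$. Write $T=T_{1-t}$. For any function $v$ with
$f\le v\le1$,
\[
\beta=\E[fv]\le\E[f\,Tv]+\E(v-Tv)_+
=\E[v\,Tf]+\E(v-Tv)_+
\le\beta\E v+\nu+\E(v-Tv)_+ .
\]
So it is enough to find such a $v$ for which $\E(v-Tv)_+$ is small.

(i) Let $|\phi|\le1$. The function $\rho\mapsto\E[\phi\,T_\rho u]$ is a polynomial
of degree at most $k$. Since $u\ge0$, it is bounded by $\E u\le1$ on $[-1,1]$. By
Markov's inequality for polynomials, its derivative there is at most $k^2$ in
absolute value. Taking $\phi$ to be the sign of $Tu-u$ gives $\E|Tu-u|\le tk^2$.

Let $v=\min(u,1)$. Then $Tv\le\min(Tu,1)\le v+|Tu-u|$. Since $\E Tv=\E v$, we get
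$\E(v-Tv)_+=\E(Tv-v)_+\le tk^2$. Finally, $\E v\le\E u$.

(ii) Write $u=\sum_ip_i^2$ and let $v=\min(\sqrt u,1)$. This is a $1$-Lipschitz
function of the vector $(p_i)_i$. If $y$ is a $(1-t)$-correlated copy of $x$, then
\[
\E(v(x)-v(y))^2\le\sum_i\E(p_i(x)-p_i(y))^2
=2\sum_{i,S}\big(1-(1-t)^{|S|}\big)\widehat{p_i}(S)^2\le tk .
\]
Hence $\E|v-Tv|\le\sqrt{tk}$. Finally, $\E v\le\sqrt{\E u}$.
\end{proof}

\section{Proof of our main theorems}

\subsection{Percolation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\sigma\in\{0,1\}^q$, let $G_\sigma$ be the event that
$(g_1,\dots,g_q)=\sigma$. We build a certificate for each $G_\sigma$, with main
polynomial $\Pi_DG_\sigma$. Put $\tau=2\exp(-cD/I_n)$, as in
Lemma~\ref{lem:tail}.

Fix $\sigma$ and $a\in\{1,\dots,q\}$. If $\sigma_a=0$, then $G_\sigma$ vanishes
whenever $\Lambda_a$ has an open path from $A$ to $B$. If $\sigma_a=1$, then by
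Fact~\ref{fact:hex} it vanishes whenever $\Lambda_a$ has a closed path from $A'$
to $B'$. In either case we apply Lemma~\ref{lem:path} in $\Lambda_a$, with the
appropriate color and arcs. Lemma~\ref{lem:tail} applies to $G_\sigma$ and to
every $b_u$, so their tails are at most $\tau$. We obtain polynomials of degree at
most $D+2$ and total norm at most $Cn^2\tau$. By Fact~\ref{fact:hex}, the sum of
their absolute values bounds $|\Pi_DG_\sigma(x)|$ whenever $g_a(x)\ne\sigma_a$.

Let $\mathcal E_\sigma$ be the sum of these absolute values over all $a$. Then
\[
|\Pi_DG_\sigma(x)|\le\mathcal E_\sigma(x)\qquad\text{whenever }G_\sigma(x)=0 .
\]
If instead $G_\sigma(x)=1$, then $G_{\sigma'}(x)=0$ for all $\sigma'\ne\sigma$.
Since $\sum_{\sigma'}\Pi_DG_{\sigma'}=\Pi_D1=1$, it follows that
$|1-\Pi_DG_\sigma(x)|\le\sum_{\sigma'\ne\sigma}\mathcal E_{\sigma'}(x)$. So on
every input,
\[
|G_\sigma-\Pi_DG_\sigma|\le\sum_{\sigma'}\mathcal E_{\sigma'} .
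\]
This is a $(D+2,Cn^2\tau)$-certificate. Take $D=\lceil CI_n\log(n/\eps)\rceil$
with $C$ large enough that its error is at most $\eps/2^{q+1}$. By
Lemma~\ref{lem:cert}, every $(2D+4)$-wise independent distribution changes the
probability of each $G_\sigma$ by at most $\eps/2^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=1/((k+1)\sqrt{I_n})$. Then $tk^2\to0$ and $tI_n\to\infty$. By
Fact~\ref{fact:gps} and Lemma~\ref{lem:stable}(i), every $u\ge f_n$ of degree at
most $k$ has $\E u\ge1-o(1)$. Fact~\ref{fact:duality} now gives the first family
of distributions. The same argument applied to $1-f_n$ gives the second.
\end{proof}

\subsection{Iterated majority}

In this subsection $m_l$ denotes $\Maj^l$ with inputs and output in $\{-1,1\}$.
Then
\[
m_{l+1}=\tfrac12(a+b+c-abc),
\]
where $a,b,c$ are copies of $m_l$ on disjoint variables. Let
$M_l(z)=\sum_S\widehat{m_l}(S)^2z^{|S|}$. Since $a,b,c$ have mean zero, we have
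the standard recursion (see~\cite{OD14})
\[
M_0(z)=z,\qquad M_{l+1}=\tfrac14(3M_l+M_l^3).
\]

\begin{lemma}\label{lem:majspectrum}
\begin{enumerate}[(i)]
\item If $g$ is a product of at most three copies of $m_l$ on disjoint variables,
then $\tail_D(g)\le2\exp(-\frac{D}{40}(2/3)^l)$.
\item For $0\le t<1$, $\|T_{1-t}m_h\|^2\le(1+2t(3/2)^h)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta=(2/3)^l/10$ and $y_i=M_i(1+\theta)-1$. Then $y_0=\theta$ and
\[
y_{i+1}=\tfrac32y_i(1+y_i/2+y_i^2/6)\le\tfrac32y_ie^{y_i}.
\]
We claim that $y_i\le2(3/2)^i\theta$ for $i\le l$. If this holds below $i$, then
$\sum_{j<i}y_j\le0.4$, and so $y_i\le e^{0.4}(3/2)^i\theta$, as needed. Thus
$M_l(1+\theta)\le1.2$, and
$\sum_S(1+\theta)^{|S|}\widehat g(S)^2\le1.2^3<2$. So
$\tail_D(g)^2\le2e^{-\theta D/2}$.

(ii) Evaluate at $z=1-t$, and put $s=M_l^2\in(0,1]$. Then
\[
M_{l+1}^{-2}-1=(M_l^{-2}-1)\,\frac{16+7s+s^2}{(3+s)^2}\ge\tfrac32(M_l^{-2}-1).
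\]
So $M_h(1-t)^{-2}\ge1+2t(3/2)^h$. Finally,
$\|T_{1-t}m_h\|^2=M_h((1-t)^2)\le M_h(1-t)$.
\end{proof}

Here we can build certificates one level at a time, using a different truncation
degree at each level. This is what removes the logarithm.

\begin{lemma}\label{lem:majstep}
Suppose that $m_l$ has a $(k,\eps)$-certificate, and let $\tau$ be the bound of
Lemma~\ref{lem:majspectrum}(i) for an integer $D\ge0$. Then $m_{l+1}$ has a
$(k+D,\,5\eps+3\tau)$-certificate.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_D$. Let $f$ be one of $a,b,c$, with certificate $p,e_1,e_2,\dots$
in its own variables. Let $g$ be a product, possibly empty, of some of the other
two. Then
\[
|f\,\Pi g-\Pi(fg)|\le\sum_i|e_i\,\Pi g|+|p\,\Pi g-\Pi(fg)| .
\]
The polynomials on the right have degree at most $k+D$. Since $f$ and $g$ use
disjoint variables, $\sum_i\|e_i\,\Pi g\|\le\eps$, and
\[
\|p\,\Pi g-\Pi(fg)\|\le\|(p-f)\,\Pi g\|+\|f(\Pi g-g)\|+\|fg-\Pi(fg)\|
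\le\eps+2\tau .
\]
Apply this to the three brackets in the identity
\[
abc-\Pi(abc)=ab\,[c\,\Pi1-\Pi c]+a\,[b\,\Pi c-\Pi(bc)]+[a\,\Pi(bc)-\Pi(abc)] .
\]
As $|a|=|b|=1$, we get a $(k+D,\,6\eps+6\tau)$-certificate for $abc$. Combining
it with the certificates for $a$, $b$, and $c$ gives a certificate for $m_{l+1}$
with error $(9\eps+6\tau)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
The function $m_0$ has a $(1,0)$-certificate. For $l=0,\dots,h-1$, apply
Lemma~\ref{lem:majstep} with $D_l=O((3/2)^l(h-l+\log(1/\eps)))$, chosen so that
the tail bound is $\tau_l\le\eps\,10^{l-h}$. The final error is at most
$\sum_l3\tau_l5^{h-l-1}\le\eps$. The final degree is
\[
1+\sum_{l<h}D_l=O((3/2)^h\log(1/\eps)).
\]
Returning to $\{0,1\}$ values halves the error, and Lemma~\ref{lem:cert} gives the
upper bound.

For the lower bound, let $t=(2/3)^{h/2}/(k+1)$. Then $tk^2\to0$ and
$t(3/2)^h\to\infty$. Apply Lemma~\ref{lem:majspectrum}(ii),
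Lemma~\ref{lem:stable}(i), and Fact~\ref{fact:duality} to $\Maj^h$ and to
$1-\Maj^h$.
\end{proof}

\subsection{Sums of squares}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
The upper bounds follow from the certificates built above and the second part of
Lemma~\ref{lem:cert}.

For the lower bounds, let $f$ be $f_n$ or $\Maj^h$, and let $I$ be $I_n$ or
$(3/2)^h$ respectively. Suppose that $k=\mathrm{sos}_\eps(f)$ is $o(I)$ along a
subsequence, and put $t=((k+1)I)^{-1/2}$. Then $tk\to0$ and $tI\to\infty$. By
Lemma~\ref{lem:stable}(ii), together with Fact~\ref{fact:gps} or
Lemma~\ref{lem:majspectrum}(ii), we get $\E f+\eps\ge1-o(1)$. Since $\E f$ is
bounded away from $1$, this is false for small enough $\eps$.
\end{proof}

\section{Conclusion}

\subsection{Open problems}

The main question left open is the exact exponent of $K_2$. For percolation we
have placed it between $3/8$ and $3/4$. For iterated majority, the growth rate per
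level is between $\sqrt{3/2}$ and $3/2$. By Theorem~\ref{thm:sos}, lowering either
upper exponent requires majorants that are not sums of squares of low degree.
Raising the lower exponents requires more than Markov's inequality, which is where
the square in Lemma~\ref{lem:stable}(i) comes from.

A smaller question is whether the factor $\log n$ in Theorem~\ref{thm:upper} can
be removed. It pays for the sum over all edges in Lemma~\ref{lem:path}. The
corresponding factor for iterated majority disappears when the relations are
organized by scale, as in Lemma~\ref{lem:majstep}.

\subsection{Beyond the plane?}

Lemma~\ref{lem:path} holds in every graph. We used planarity in two places: to
bound Fourier tails by arm events, and to turn the absence of an open path into
the presence of a closed one. In three dimensions, the absence of a crossing is
witnessed by a surface. It would be interesting to know whether linear relations
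along that surface lead to a similar bound.

\end{document}
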